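\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Induced vertex Ramsey numbers of hypergraphs are quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f^{(k)}_r(n)$ be the least $N$ such that every $k$-uniform hypergraph $G$ on $n$ vertices has a host on at most $N$ vertices in which each $r$-coloring of the vertices produces a monochromatic induced copy of $G$.
For fixed $r\ge3$ this function was known to lie between $\Omega(n^2)$ and $O(n^2\log^2 n)$, by work of Brown and R\"odl on graphs and of Dudek and Ramadurai on hypergraphs.
We show that $f^{(k)}_r(n)=\Theta(n^2)$ for all fixed $k\ge3$ and $r\ge2$.
For graphs we obtain $f^{(2)}_r(n)=O(n^2\log n)$.
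\end{abstract}

\section{Introduction}

Most quantitative questions in Ramsey theory concern colorings of edges. When the vertices are colored instead, a suitable host is easy to find. Its smallest possible size, however, is hard to determine once the monochromatic copy has to be induced.
A \textit{$k$-graph} is a $k$-uniform hypergraph. A \textit{copy} of a $k$-graph $G$ in a $k$-graph $H$ is a set of vertices of $H$ that induces a $k$-graph isomorphic to $G$. A \textit{clique} is a vertex set all of whose $k$-subsets are edges.
The \textit{induced vertex Ramsey number} of $G$ is
\begin{multline*}
f_r(G)=\min\{|V(H)|\colon \text{ every $r$-coloring of $V(H)$}\\ \text{contains a monochromatic copy of $G$}\},
\end{multline*}
and $f^{(k)}_r(n)$ is its maximum over all $k$-graphs $G$ on $n\ge k$ vertices.

Repeatedly substituting $G$ into its own vertices gives $f_r(G)\le n^r$, which is the right order for $r=2$.
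In 1991, Brown and R\"odl \cite{BR} proved for every fixed $r\ge 2$ that
$$\Omega(n^2)\le f_r^{(2)}(n)\le O(n^2\log^2 n).$$
Their host is a projective plane with a random blow-up of $G$ on each line. This method was developed further by Eaton and R\"odl \cite{ER} and by Dudek and R\"odl \cite{DR}.
For $k\ge3$, Dudek and Ramadurai \cite{DRa} proved the upper bound $O(n^2\log^2n)$, even in the setting of Folkman \cite{F}, where $H$ must have the same clique number as $G$.
As far as we know, these are the best bounds to date for $r\ge3$.

Our main result determines the order of magnitude in every uniformity $k\ge3$. We prove it in a density form.

\begin{theorem}\label{thm_hyper}
For every $\delta\in(0,1]$ there is a constant $C$ with the following property. For $n\ge k\ge3$ and every $k$-graph $G$ on $n$ vertices, there is a $k$-graph $H$ on at most $Cn^2$ vertices in which every set of at least $\delta|V(H)|$ vertices contains a copy of $G$. If $k\ge4$, then $H$ can be chosen with the same clique number as $G$.
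\end{theorem}

The matching lower bound is standard. Let $G$ consist of a clique on $a=\lceil n/2\rceil$ vertices and $b=\lfloor n/2\rfloor$ isolated vertices, and let $|V(H)|<ab/(k-1)$. Take a maximal family of disjoint independent $b$-sets in $H$. Color its union blue and all other vertices red. There is no red independent $b$-set. A clique meets each member of the family in at most $k-1$ vertices, so there is no blue clique on $a$ vertices. Together with Theorem \ref{thm_hyper} for $\delta=1/r$, this gives the following.

\begin{corollary}
For fixed $k\ge3$ and $r\ge2$, we have $f_r^{(k)}(n)=\Theta(n^2)$. For $k\ge4$, this remains true if the host must have the same clique number as $G$.
\end{corollary}

For graphs we remove one of the two logarithmic factors.

\begin{theorem}\label{thm_graph}
For $\delta\in(0,1]$ and every graph $G$ on $n\ge2$ vertices, there is a graph $H$ on at most $256\,\delta^{-2}n^2\lceil\ln n\rceil$ vertices in which every set of at least $\delta|V(H)|$ vertices contains a copy of $G$. In particular, $f_r^{(2)}(n)=O(r^2n^2\log n)$.
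\end{theorem}

The proof makes no use of the structure of $G$, and for such proofs the remaining logarithm is needed. To make this precise, call a complete graph \textit{labeled} if each edge carries a $2$-subset of $\{1,\dots,n\}$. A \textit{copy of $K_n^*$} in it consists of vertices $v_1,\dots,v_n$ such that each edge $v_iv_j$ has label $\{i,j\}$. Theorem \ref{thm_graph} also holds for $K_n^*$ and labeled hosts.

\begin{theorem}\label{thm_label}
Let $n$ be large and let $H$ be a labeled complete graph on $N$ vertices.
\begin{enumerate}[label=(\alph*)]
\item If every set of at least $N/3$ vertices contains a copy of $K_n^*$, then $N\ge\frac1{30}n^2\log n$.
\item If $s\ge1$ and every $2s$-coloring of the vertices contains a monochromatic copy of $K_n^*$, then $N\ge\frac1{10}n^2(\log n)^{1-2^{1-s}}$.
\end{enumerate}
\end{theorem}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$, and $\log$ has base $2$. A map is \textit{balanced} if all elements of its codomain have equally many preimages.
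Section \ref{sec_prelim} contains three short lemmas. We treat graphs in Section \ref{sec_graph}, and in Section \ref{sec_hyper} we use the same construction at many scales to prove Theorem \ref{thm_hyper}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Templates}

We take $V(G)=[n]$ and call its elements \textit{roles}. A \textit{$d$-template} consists of a vertex set $V$, a set $Y$ of \textit{indices}, a map $\rho_y\colon V\to[n]$ for each $y\in Y$, and an assignment of an index, called the \textit{tag}, to some of the $d$-subsets of $V$.
An $n$-set $W\subseteq V$ is a \textit{transversal} if for some $y$, the map $\rho_y$ is injective on $W$ and all $d$-subsets of $W$ have tag $y$.

\begin{lemma}\label{lem_template}
Given a $d$-template and a $k$-graph $G$ on $[n]$ with $n\ge k\ge d\ge2$, there is a $k$-graph $H$ on $V$ in which every transversal is a copy of $G$. If $k>d$, then the clique number of $H$ is at most that of $G$.
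\end{lemma}

\begin{proof}
Let a $k$-set be an edge of $H$ if all its $d$-subsets have the same tag $y$ and $\rho_y$ maps it onto an edge of $G$. Then every transversal is a copy of $G$.
Let $k>d$ and consider a clique of $H$ on at least $k$ vertices. Two of its edges that share $k-1$ vertices have the same tag, so all its edges have a common tag $y$. Hence $\rho_y$ maps it injectively onto a clique of $G$.
\end{proof}

A $2$-template also gives a labeled host in which every transversal is a copy of $K_n^*$. A pair $uv$ with tag $y$ gets the label $\{\rho_y(u),\rho_y(v)\}$ if these roles differ, and all other pairs are labeled arbitrarily.

\subsection{Scanning a line}

Let $\ell$ be a set of vertices that is partitioned into \textit{cells}, let $A\subseteq V$, and fix a map $\rho_y$. Suppose that some vertices outside $\ell$ have already been \textit{chosen}. A role is \textit{missing} if no chosen vertex has it. Each vertex, once chosen, \textit{blocks} a prescribed and possibly empty set of vertices.

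To \textit{scan} $\ell$, we go through its vertices in a fixed order. We skip a vertex if it is not in $A$, if it is blocked, or if its cell already contains a chosen vertex. Otherwise we \textit{inspect} its role, and we choose the vertex if that role is missing.

\begin{lemma}\label{lem_scan}
Suppose that the roles on $\ell$ are independent and uniform in $[n]$, and that at least $s$ vertices are inspected whatever these roles are. Then the probability that at least $m$ roles are missing after the scan is at most $\binom nm e^{-sm/n}$.
\end{lemma}

\begin{proof}
Whether a vertex is inspected depends only on the roles inspected earlier. So the first $\lceil s\rceil$ inspected roles are independent and uniform. No role that is missing at the end occurs among them, and they avoid a given $m$-set with probability at most $(1-m/n)^s$.
\end{proof}

\begin{lemma}\label{lem_lines}
Let $\varphi\colon\F_Q^2\to[0,1]$ have sum $\mu Q>0$. Then at most $4Q^2/\mu$ pairs $(b,\sigma)\in\F_Q^2$ satisfy $\sum_x\varphi(x,b+\sigma x)<\mu/2$.
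\end{lemma}

\begin{proof}
For uniformly random $(b,\sigma)$ the summands are pairwise independent. Their sum has mean $\mu$ and variance at most $\mu$, so Chebyshev's inequality applies.
\end{proof}

\section{Proofs of Theorem \ref{thm_graph} and Theorem \ref{thm_label}}\label{sec_graph}

As in \cite{BR}, we assign random roles along the lines of a plane. The saving comes from replacing each point by a cell of logarithmic size, of which a copy uses at most one vertex. Blowing up vertices has also saved logarithmic factors in other Ramsey problems, see Hefty, Horn, King and Pfender \cite{HHKP} and Morris, Sahasrabudhe and Verstra\"ete \cite{MSV}.

\begin{proof}[Proof of Theorem \ref{thm_graph}]
Let $q$ be a power of $2$ with $8n/\delta\le q<16n/\delta$, and let $D=\lceil\ln n\rceil$. Put $V=\F_q^2\times[D]$, so that there is a cell of size $D$ over each point of $\F_q^2$. Let $Y$ be the set of the $q^2$ non-vertical lines. A pair of vertices with different first coordinates is tagged by the line through its two points. Choose all values $\rho_y(v)$ independently and uniformly.

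Fix $A\subseteq V$ with $|A|\ge\delta|V|$. Apply Lemma \ref{lem_lines} to the proportion of each cell that lies in $A$. Here $\mu\ge\delta q\ge8n$, so at least $q^2/2$ lines carry at least $4nD$ vertices of $A$.
Scan each such line $y$ separately, using $\rho_y$, with no vertex chosen in advance and no blocking. At most $nD$ vertices of $A$ are skipped. By Lemma \ref{lem_scan} with $m=1$, the scan fails to find a transversal with probability at most $ne^{-3D}\le e^{-2D}$.

These scans are independent, so all of them fail with probability at most $e^{-q^2D}<2^{-|V|}$. Thus for some choice of the maps $\rho_y$ every such $A$ contains a transversal, and Lemma \ref{lem_template} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_label}]
We may assume that $N\le n^3$.\medskip

\noindent\textit{Claim:} From any labeled complete graph on $N\le n^3$ vertices we can delete at most $10N^2/(n^2\log n)$ vertices so that the rest has a $2$-coloring with no monochromatic copy of $K_n^*$.

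Call a vertex \textit{$i$-heavy} if more than $\frac14(n-1)\log n$ of its edges have a label containing $i$. A vertex is $i$-heavy for at most $8N/((n-1)\log n)$ values of $i$. So for some $i$ there are at most $10N^2/(n^2\log n)$ vertices that are $i$-heavy. Delete them and color the rest at random.

Let $v$ be a remaining vertex. For at least $(n-1)/2$ values $j\ne i$, at most $\frac12\log n$ edges at $v$ have label $\{i,j\}$. For each such $j$ independently, none of these edges leads to a vertex of the color of $v$ with probability at least $n^{-1/2}$. Hence $v$ is the $i$th vertex of a monochromatic copy with probability at most $e^{-(n-1)/(2\sqrt n)}<1/N$. This proves the claim.\medskip

If $N<\frac1{30}n^2\log n$, then fewer than $N/3$ vertices are deleted, and one color class has more than $N/3$ vertices. This gives (a).

For (b), suppose that $x=10N/(n^2\log n)<(\log n)^{-2^{1-s}}$. Apply the claim $s-1$ times, each time to the set just deleted and with two new colors. Each step replaces $x$ by at most $x^2$, so fewer than $n^2/10$ vertices remain uncolored. Among them, take a maximal family of disjoint copies of the part of $K_n^*$ on $[\lfloor n/2\rfloor]$. Color its union blue and the rest red. There is no red copy of $K_n^*$. The last $\lceil n/2\rceil$ vertices of a blue copy would lie in distinct members of the family, but the family has fewer than $n/2$ members.
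\end{proof}

\section{Proof of Theorem \ref{thm_hyper}}\label{sec_hyper}

We build a $3$-template on $O(n^2)$ vertices in which every set of density $\delta$ contains a transversal. By Lemma \ref{lem_template} this suffices. Adding isolated vertices to $G$, we may assume that $n$ is a large power of $2$.

In outline, a line with $O(n)$ vertices supplies most roles. The rest are collected from longer and longer lines. These need fewer and fewer cells, so their planes fit into small parts of $V$. The last few roles come from a quadratic curve. The position of a vertex records information on the other lines, so that any three chosen vertices determine the index $y$.

\subsection{The construction}

Let $c\ge16/\delta$ be a power of $2$, and put $\kappa=100c$, $\theta=\delta/(8c^3)$ and $\varepsilon=\theta\delta/200$. Let $L_0$ be a power of $2$ that is large in terms of these constants, and let $n$ be large in terms of $L_0$. Put $R=L_0^{3c+1}$ and $L_i=L_0^{\kappa^i}$, so that $L_1\cdots L_i\le L_i^2$.
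Let $T$ be the largest multiple of $c$ for which $Z=L_T$ satisfies $Z^\kappa\le n^{0.01}$. Then $T=O(\log\log n)$ and $L_{T-c}=n^{\Omega(1)}$.

The set $V$ consists of $c$ disjoint \textit{regions} $V_1,\dots,V_c$ of size $Rn^2$, and $N=|V|=cRn^2$. The numbers $i\in[T+c]$ are called \textit{tiers}. Tier $i$ belongs to the region $V_t$ with $t\equiv i\pmod c$. It is \textit{early} if $i\le T$ and \textit{late} otherwise. We write $j\prec i$ if $j<i$ and both tiers belong to the same region. Put
$$(S_i,n_i)=\begin{cases}(L_0,\ n)&\text{if }i\le c,\\ (L_{i-c},\ n/L_{i-c+1})&\text{if }i>c,\end{cases}$$
$$(m_i,\alpha_i,p_i)=\begin{cases}(n/L_i,\ L_i^2,\ S_i)&\text{if }i\le T,\\ (Z^{100(c+1-t)},\ Zn/m_i,\ 1)&\text{if }i=T+t,\ t\in[c],\end{cases}$$
and $m_{T+c+1}=1$. The task of tier $i$ is to reduce the number of missing roles from at most $n_i$ to less than $m_i$. Further, let
$$h_i=S_i^2p_i\prod_{j\prec i}\alpha_jp_j,\qquad Q_i=\frac{Rn}{h_1\cdots h_i},\qquad q_i=cn_i,\qquad D_i=\frac{nS_i^2}{q_i}.$$
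For $i\le c$ we have $h_i=L_0^3$ and $Q_i\ge L_0n$. For $i>c$ we have $h_i\le S_i^9$, $Q_i\ge L_0n/S_i^{18}$ and $n_i=n/S_i^\kappa$. So all these parameters are integers and powers of $2$, we have $q_i<Q_i$, and
\begin{equation}\label{eq_pi}
\pi_i:=\frac{h_i\alpha_i}{Q_i}\le\frac{S_i^{27}\alpha_i}{n}\le\begin{cases}L_i^3/n&\text{if $i$ is early,}\\ Z^{28}/m_i&\text{if $i$ is late.}\end{cases}
\end{equation}
In particular $\pi_i<1$. We shall often use that $\sum_i1/S_i\le(c+1)/L_0$ is as small as we like.

\paragraph{Indices and addresses.}
Let $Y=[h_1]\times\dots\times[h_{T+c}]\times[Q_{T+c}]$, so $|Y|=Rn$. The part $y_{>i}$ of an index $y$ after its $i$th coordinate takes $Q_i$ values, which we identify with the elements of $\F_{Q_i}$.

An \textit{address} is a string of digits $\eta_j\in[h_j]$ for $j\le T+c$, and $a_j\in[\alpha_j]$, $z_j\in[p_j]$ for $j\le T$. The number $M$ of addresses is at most $L_0^{3c}Z^{18}Z^6\le Z^{25}$. Fix a balanced map from each region to the set of addresses, and write $\eta_j(v),a_j(v),z_j(v)$ for the digits of a vertex $v$.

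\paragraph{Boxes and lines.}
Partition the region of tier $i$ into \textit{$i$-boxes} according to the following digits: $\eta_j$ for $j<i$; $a_j$ and $z_j$ for $j\prec i$; and $z_i$ if $i$ is early. The $p_i$ boxes that agree in all these digits except possibly $z_i$ form a \textit{family}. Every $i$-box has $Q_inS_i^2=q_iQ_iD_i$ vertices.

Fix a set $X_i\subseteq\F_{Q_i}\setminus\{0\}$ of size $q_i$. A \textit{chart} of an $i$-box is a bijection onto $X_i\times\F_{Q_i}\times[D_i]$. The charts will be chosen at random. Vertices that agree in the first two coordinates form a cell.
As $\pi_i<1$, we can regard $[h_i]\times[\alpha_i]$ as a subset of $\F_{Q_i}$. For a \textit{slope} $\sigma=(\eta,a)$ in this subset and $b\in\F_{Q_i}$, the union of the cells $(x,b+\sigma x)$, $x\in X_i$, is an \textit{$i$-line}. It has $nS_i^2$ vertices. Its \textit{class} is $a$. Its \textit{index} is the $y\in Y$ that begins with the digits $\eta_1,\dots,\eta_{i-1}$ of the box and has $y_i=\eta$ and $y_{>i}=b$.

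Each vertex of the box lies on exactly one $i$-line of each slope. Since $0\notin X_i$, distinct $i$-lines with the same index are disjoint. Two vertices are \textit{$i$-joined} if they lie in different cells of a common $i$-line, and \textit{joined} if they are $i$-joined for some $i$. Under a uniformly random chart, the vertices $i$-joined to a given vertex form a uniformly random subset of the rest of its box, of a fixed size and of density at most $\pi_i$.

\paragraph{Bins and curves.}
A \textit{bin} of $V_t$ is the set of all vertices of $V_t$ with a given address. Let $P$ be the least power of $2$ with $P^3\ge|Y|$. For the region $V_t$ put
$$m=m_{T+t+1},\qquad q=cm,\qquad D=nmZ^2,\qquad Q=\frac{Rn^2}{MqPD}.$$
Since $m\le n^{0.01}$, we have $Q\ge n^{0.6}$ and $q\le P\le Q$. Identify each bin with $[q]\times\F_Q\times\F_P\times[D]$. Its cells are given by the first three coordinates. We regard $[q]$ as a subset of both fields, and we fix
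\begin{itemize}
\item distinct polynomials $g_y$, $y\in Y$, of degree at most $2$ over $\F_P$;
\item a balanced map $\sigma\mapsto(\eta(\sigma),\lambda(\sigma))$ from $\F_Q$ to $\big(\prod_j[h_j]\big)\times\F_P$;
\item for each late $i$, a map $\gamma_i\colon\F_Q^2\to[\alpha_i]$ that is balanced on every set of the form $\{(b,\sigma)\colon\eta(\sigma)=\eta\}$.
\end{itemize}
These maps exist because all sizes are powers of $2$, $MP\le Q$ and $M\alpha_i\le Q^2$.
If $\eta(\sigma)=(y_1,\dots,y_{T+c})$ and $b\in\F_Q$, then the \textit{$y$-curve $(b,\sigma)$} of a bin consists of the cells
$$\big(x,\ b+\sigma x,\ \lambda(\sigma)+g_y(x)\big),\qquad x\in[q].$$

\subsection{Tagging the triples}

Let $\Omega=Y\times\prod_{i\le T+c}[\alpha_i]\times\prod_{i\le T}[p_i]$, so $|\Omega|=n^{O(1)}$. The \textit{address} of $\omega=(y,a,z)\in\Omega$ has the digits $\eta_j=y_j$ and the early digits of $a$ and $z$. For each tier $i$, this address determines an $i$-box $B_i(\omega)$. Every box in the family of $B_i(\omega)$ contains exactly one $i$-line of index $y$ and class $a_i$. Let $\cL_i(\omega)$ be the set of these $p_i$ lines. For $t_1<t_2$, let $J(t_1,t_2)$ consist of the early tiers of $V_{t_1}$ and $V_{t_2}$ together with the late tier $T+t_1$.

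A set $W$ is \textit{$y$-admissible} if there are $t_0<t_1<t_2$, an element $\omega=(y,a,z)$, and a partition of $W$ into possibly empty sets $W_0$ and $W_i$, $i\in J(t_1,t_2)$, with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item The vertices of $W_i$ lie in distinct cells of one line of $\cL_i(\omega)$. If $i$ is early, then the box of this line has a smaller digit $z_i$ than $B_i(\omega)$.
\item The set $W_0$ lies in a bin of $V_{t_0}$ whose digits $a_j,z_j$, $j\le T$, are those of $\omega$. Its vertices lie in distinct cells of a $y$-curve $(b,\sigma)$ with $\gamma_{T+t_1}(b,\sigma)=a_{T+t_1}$.
\item No two vertices of $W_0$ are joined, and for every tier $i$, no two vertices of $\bigcup_{j>i}W_j$ are $i$-joined.
\end{enumerate}
Note that (A2) places no condition on the digits $\eta_j$ of the bin.

\begin{lemma}\label{lem_decode}
For any choice of charts, a triple of vertices lies in a $y$-admissible set for at most one $y$.
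\end{lemma}

\begin{proof}
We show how to compute $y$ from the triple alone. First we define a rule for two vertices $u,v$ of the same region. Take the smallest tier $i$ of that region such that $u,v$ are $i$-joined, or $i$ is early and $z_i(u)\ne z_i(v)$. In the first case, output the index of the $i$-line through $u$ and $v$. In the second case, say with $z_i(u)<z_i(v)$, output the index of the $i$-line through $u$ with slope $(\eta_i(v),a_i(v))$. If there is no such tier, give no output.

Let $W$ be $y$-admissible, and let $u\in W_i$ and $v\in W_j$ lie in the same region, where $1\le i\le j$. By (A1) and (A3), the rule does not stop before tier $i$. If $i=j$, then $u,v$ are $i$-joined by a line of index $y$. If $i\prec j$, then $z_i(u)<z_i(v)$ and $(\eta_i(v),a_i(v))=(y_i,a_i)$. In both cases the output is $y$. For two vertices of $W_0$ there is no output.

Now consider a triple in $W$. If the rule gives an output for one of its pairs, we have found $y$. Otherwise the triple has at most one vertex in each of $V_{t_1}$ and $V_{t_2}$. So it meets $W_0$, and its vertices in $W_0$ are exactly those in the lowest region that it meets. Let $w$ be one of them.

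For a vertex $u\in W_i$, $i\ge1$, of the triple we can now find $i$. It is the first early tier of the region of $u$ with $z_i(u)\ne z_i(w)$, or the late tier if there is none. If we also find the slope $(y_i,a_i)$, then $y$ is the index of the $i$-line through $u$ with this slope. There are three cases.
\begin{itemize}
\item One vertex lies in $W_0$. Let the others be $u\in W_i$ and $v\in W_j$ with $i<j$. Then $i$ is early, and $(y_i,a_i)=(\eta_i(v),a_i(w))$.
\item Two vertices lie in $W_0$, and the third is $u\in W_i$. The first two determine $(b,\sigma)$. Now $\eta(\sigma)$ gives $y_i$. The class $a_i$ equals $a_i(w)$ if $i$ is early and $\gamma_i(b,\sigma)$ if $i$ is late.
\item All three vertices lie in $W_0$. They determine $\sigma$, hence $\lambda(\sigma)$, hence three values of $g_y$, and hence $y$.\qedhere
\end{itemize}
\end{proof}

We give the tag $y$ to every triple that lies in a $y$-admissible set. A $y$-admissible set on which $\rho_y$ is a bijection onto $[n]$ is then a transversal.

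\subsection{Choosing the charts and the roles}

Given $A\subseteq V$, call a box or bin \textit{dense} if at least a $\delta/2$ fraction of it lies in $A$. The \textit{first} dense box of a family is the one with the smallest digit $z_i$. For a late tier, it is the only box of the family, provided that this box is dense. An address is \textit{$t$-good} if its bin in $V_t$ is dense, all boxes containing this bin are dense, and none of the early ones is the first dense box of its family.

\begin{lemma}\label{lem_good}
If $|A|\ge\delta N$, then there are $t_0<t_1<t_2$ such that at least a $\theta$ fraction of all addresses is $t$-good for each $t\in\{t_0,t_1,t_2\}$.
\end{lemma}

\begin{proof}
Any two of the boxes and bins are nested or disjoint. So the maximal ones among those that are not dense are disjoint, and they contain at most $\delta N/2$ vertices of $A$. The first dense boxes of the early tiers cover at most $N\sum_i1/S_i\le\delta N/4$ vertices. Hence at least $\delta N/4$ vertices have an address that is good for their own region.
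A random address is therefore $t$-good for at least $\delta c/4$ values of $t$ on average. It is $t$-good for at least three values with probability at least $\delta/4-2/c\ge\delta/8$. There are fewer than $c^3$ triples of values.
\end{proof}

Suppose that the address of $\omega$ is $t_1$-good and $t_2$-good. For $i\in J(t_1,t_2)$, let $\ell_i(\omega)$ be the line of $\cL_i(\omega)$ in the first dense box of the family. The \textit{run} of $\omega=(y,a,z)$ starts with no chosen vertex and scans these lines in increasing order of $i$, using $\rho_y$. A vertex chosen in tier $i$ blocks all vertices that are $i'$-joined to it for some $i'\prec i$. If at least $m_i$ roles are missing after tier $i$, the run stops and \textit{fails}. The sets $W_i$ of chosen vertices satisfy (A1) and the second half of (A3).

A run enters tier $i$ with at most $n_i$ roles missing. This is trivial for $i\le c$. For $i>c$, the preceding tier of $J(t_1,t_2)$ is early and is at least $i-c+1$, so fewer than $n/L_{i-c+1}$ roles are missing. In particular, $|W_i|\le n_i$.

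To control the blocking, let $\deg_i(v,\ell)$ be the sum, over all $i'\prec i$, of the number of vertices of $\ell$ that are $i'$-joined to $v$. For $\ell\in\cL_j(\omega)$ put
$$e(\omega,\ell)=\sum_{i\preceq j}\ \sum_{v\in\bigcup\cL_i(\omega)}\big(\deg_i(v,\ell)-S_j^2S_i^8\big)^+.$$
We call $\omega$ \textit{clean} if $e(\omega,\ell)\le\delta|\ell|/32$ for all tiers $j$ and all $\ell\in\cL_j(\omega)$. Given $A,t_1,t_2$, we call $\omega$ \textit{eligible} if it is clean, its address is $t_1$-good and $t_2$-good, and $|A\cap\ell_i(\omega)|\ge\delta|\ell_i(\omega)|/4$ for all $i\in J(t_1,t_2)$.

\begin{lemma}\label{lem_random}
The charts and the maps $\rho_y$ can be chosen so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item At most $\varepsilon|\Omega|$ elements of $\Omega$ are not clean.
\item For all $A\subseteq V$ and $t_1<t_2$, at most $\varepsilon|\Omega|$ eligible elements have a run that fails.
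\item Let $U$ be a set of at least $\delta D/4$ vertices in a cell of a bin. Then for all but at most $\varepsilon|Y|$ indices $y$, the map $\rho_y$ takes every value at least $mZ$ times on $U$.
\item For every vertex $v$ of a bin, every cell of that bin, every index $y$ and every role, fewer than $Z$ vertices of the cell have this role under $\rho_y$ and are joined to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all charts and all values $\rho_y(v)$ independently and uniformly. We show that (a) holds with probability at least $1/2$, and that each of the other statements holds with probability $1-o(1)$.\medskip

(a) Fix $\omega$ and tiers $i\preceq j$. If $i\le c$, then $\deg_i=0$, so let $i>c$. Condition on the charts of all tiers from $i$ on. They determine $\cL_i(\omega)$ and $\cL_j(\omega)$. For $v$ and $\ell$ as in the definition of $e(\omega,\ell)$, the variable $d=\deg_i(v,\ell)$ is a sum of independent hypergeometric variables. By \eqref{eq_pi}, its mean and its variance are at most $\sum_{i'\prec i}\pi_{i'}|\ell|\le2S_i^3S_j^2$. Put $\tau=S_j^2S_i^8$, so that $\tau\ge2\,\mathbb Ed$. Since $(x-b)^+\le x^2/(4b)$ for all $b>0$,
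$$\mathbb E(d-\tau)^+\le\frac{\operatorname{Var}d}{4(\tau-\mathbb Ed)}\le\frac{2S_i^3S_j^2}{2\tau}=S_i^{-5}.$$
There are at most $nS_i^3$ choices of $v$, so $\mathbb E\,e(\omega,\ell)\le n\sum_iS_i^{-2}\le n$. By Markov's inequality, $\omega$ is not clean with probability at most $\sum_j32p_j/(\delta S_j^2)\le\varepsilon/2$. A second application of Markov's inequality gives (a).\medskip

(b) Fix the charts, $A,t_1,t_2$ and $j\in J(t_1,t_2)$, and consider only eligible elements. If $i<j$, then $\ell_i(\omega)$ and $\ell_j(\omega')$ are disjoint for all $\omega,\omega'$. This is clear unless $i\prec j$. In that case $\ell_i(\omega)$ lies in a first dense $i$-box, whereas $\ell_j(\omega')$ lies in $B_i(\omega')$, which is not such a box.
So we may condition on all roles on the lines of the tiers before $j$. This determines every run up to tier $j$ and leaves the roles on the lines of tier $j$ independent and uniform.

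Let the run of $\omega$ reach tier $j$, and put $\ell=\ell_j(\omega)$. The number of vertices of $\ell$ that are ever blocked is at most
$$e(\omega,\ell)+\sum_{c<i\preceq j}n_iS_j^2S_i^8\le\frac{\delta|\ell|}{32}+|\ell|\sum_{i>c}S_i^{8-\kappa}\le\frac{\delta|\ell|}{16}.$$
The cells with a chosen vertex contain at most $n_jD_j=|\ell|/c\le\delta|\ell|/16$ vertices. Hence at least $\delta nS_j^2/8$ vertices are inspected. By Lemma \ref{lem_scan}, the run fails in tier $j$ with probability at most
$$(en/m_j)^{m_j}e^{-\delta S_j^2m_j/8}\le e^{-m_j}.$$
Here we used that $\ln(n/m_j)\le\kappa^c\ln S_j$ for early $j$, and that $S_j=n^{\Omega(1)}$ for late $j$.

Call a $j$-line \textit{bad} if some run fails on it. This has probability at most $|\Omega|e^{-m_j}$. It depends only on the values of $\rho_y$ on the line, where $y$ is the index of the line. Distinct $j$-lines with the same index are disjoint, so these events are independent. At most $|\Omega|$ lines are in use and $m_j=n^{\Omega(1)}$. Thus at least $2N/m_j$ lines are bad with probability at most $(|\Omega|^2e^{-m_j})^{2N/m_j}\le e^{-N}$. This is small enough for a union bound over $A,t_1,t_2$ and $j$.

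The line $\ell_j(\omega)$ determines $y$ and $a_j$. So the fraction of $\Omega$ that is eligible and fails in tier $j$ is at most
$$\frac{2N}{m_j|Y|\alpha_j}=\frac{2cn}{m_j\alpha_j}.$$
This equals $2c/L_j$ for early $j$ and $2c/Z$ for late $j$. The sum over $j$ is at most $\varepsilon$.\medskip

(c) Fix $U$ and $y$. The expected number of vertices of $U$ with a given role is at least $\delta D/(4n)\ge2mZ$. By Chernoff's bound, some role occurs fewer than $mZ$ times with probability at most $ne^{-\delta D/(32n)}\le e^{-\delta D/(40n)}$. This happens for more than $\varepsilon Rn$ indices with probability at most $2^{Rn}e^{-\varepsilon\delta RD/40}\le2^{Rn}e^{-2D}$. Each region has at most $N2^D$ sets $U$, and $D\ge nZ^2$, so a union bound applies.\medskip

(d) Let $i$ be a tier of the region $V_t$ containing the bin. By \eqref{eq_pi} and $m=m_{T+t}/Z^{100}$, we have $\pi_iD/n=\pi_imZ^2\le1/2$. The probability that at least $s$ vertices of the cell have the given role and are $i$-joined to $v$ is at most $\binom Ds(\pi_i/n)^s\le2^{-s}$. Take $s=\lceil\sqrt Z\,\rceil$ and apply a union bound over the $n^{O(1)}$ choices. As there are fewer than $\sqrt Z$ tiers, (d) follows.
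\end{proof}

\subsection{Finding a transversal}

\begin{proof}[Proof of Theorem \ref{thm_hyper}]
Fix charts and roles as in Lemma \ref{lem_random}. Let $A\subseteq V$ with $|A|\ge\delta N$, and take $t_0<t_1<t_2$ from Lemma \ref{lem_good}. Call $\omega$ \textit{good} if its address is $t$-good for all three values of $t$. At least $\theta|\Omega|$ elements are good. Call $\omega$ \textit{successful} if it is eligible and its run does not fail.

We first bound the number of good elements that have a sparse line. Let $i\in J(t_1,t_2)$, choose $\omega$ uniformly, and condition on the family of $B_i(\omega)$. If this family has a dense box, then the line of $\cL_i(\omega)$ in its first dense box is uniform among the $Q_ih_i\alpha_i$ lines of that box. By Lemma \ref{lem_lines} with $\mu\ge\delta q_i/2$, at most $8Q_i^2/(\delta q_i)$ of these lines have less than a $\delta/4$ fraction in $A$. Their proportion is at most
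$$\frac{8Q_i}{\delta q_i\alpha_i}\le\frac{Rn}{n_i\alpha_i}.$$
For early $i$ this is at most $RL_{i-1}/L_i^2\le1/L_i$, and for late $i$ it is at most $Rn^{-0.98}$. The sum over $i$ is at most $\varepsilon$. By Lemma \ref{lem_random}(a) and (b), at most $3\varepsilon|\Omega|$ good elements are therefore unsuccessful.

Partition $\Omega$ into \textit{groups} according to $y$, $z$ and the early digits of $a$. The members of a group share their address. Call a group \textit{useful} if its members are good and less than a $\delta/16$ fraction of them is unsuccessful. The proportion of useful groups is at least $\theta-48\varepsilon/\delta\ge\theta/2$. So we can fix $z$ and the early digits of $a$ such that the set $Y'$ of indices that give a useful group has size at least $\theta|Y|/2\ge2\varepsilon|Y|$.

Let $B$ be the bin of $V_{t_0}$ with the address of one of these useful groups. It is dense, so at least a $\delta/4$ fraction of its cells contain at least $\delta D/4$ vertices of $A$. Call a cell \textit{$y$-complete} if $\rho_y$ takes every value at least $mZ$ times on its vertices in $A$. By Lemma \ref{lem_random}(c) and averaging, there is a $y\in Y'$ for which at least a $\delta/8$ fraction of the cells of $B$ is $y$-complete.

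Choose a $y$-curve $(b,\sigma)$ of $B$ uniformly at random. For each $x\in[q]$, its cell over $x$ is uniform among all cells with first coordinate $x$. So with probability at least $\delta/16$, the curve has at least $\delta q/16\ge m$ cells that are $y$-complete.
Moreover, $\gamma_{T+t_1}(b,\sigma)$ is uniform in $[\alpha_{T+t_1}]$. Since the group of $y$ is useful, the probability that it has no successful member with $a_{T+t_1}=\gamma_{T+t_1}(b,\sigma)$ is less than $\delta/16$. Hence we can fix a curve with at least $m$ complete cells, together with such a successful member $\omega$.

The run of $\omega$ yields sets $W_i\subseteq A$, $i\in J(t_1,t_2)$, and leaves fewer than $m_{T+t_1}\le m_{T+t_0+1}=m$ roles missing. Assign these roles to distinct $y$-complete cells of the curve. For one role after another, choose in its cell a vertex of $A$ that has this role and is not joined to any vertex chosen earlier on the curve. There are at least $mZ$ candidates, and by Lemma \ref{lem_random}(d) fewer than $mZ$ are excluded. Let $W_0$ be the set of these vertices.

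The union of $W_0$ and the sets $W_i$ is $y$-admissible, and $\rho_y$ maps it bijectively onto $[n]$. It is a transversal contained in $A$. Since $N=cRn^2$, where $c$ and $R$ depend only on $\delta$, the theorem follows from Lemma \ref{lem_template}.
\end{proof}

\section{Conclusive remarks}

We have determined the order of $f_r^{(k)}(n)$ for all $k\ge3$. The case of graphs is not settled. For fixed $r\ge3$ the bounds are now
$$\Omega(n^2)\le f_r^{(2)}(n)\le O(n^2\log n).$$
Theorem \ref{thm_label} concerns labeled graphs and gives no lower bound for ordinary graphs. It does show that for $r\ge4$ a quadratic upper bound cannot come from a $2$-template. The same holds for any construction in which each pair of the host copies a pair of $G$ that is prescribed independently of $G$.

For $k=3$, our host may have larger cliques than $G$, because two edges of a clique need not have the same tag. It remains open whether $O(n^2)$ vertices suffice for $3$-graphs when the clique number has to be preserved.

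\end{document}
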